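# Sound and Complete Local Reasoning for Lower Bounds on Expected Run–Times of Nondeterministic Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $\mathsf{ert}$–calculus of Kaminski, Katoen, Matheja and Olmedo, the complete rule for lower bounds on the expected run–time of a loop requires an infinite sequence of invariants. We replace it by a rule that evaluates the loop body on four continuations per state. The rule is sound and complete for every loop of their language over a countable state space. This includes demonic nondeterminism, nested loops, distributions of infinite support and infinite expected run–times. The rule uses one logical variable and the cost–free transformer $\mathsf{wp}$, and we prove that neither can be avoided in a complete rule with finitely many evaluations per state. For loop–free bodies, we eliminate the logical variable whenever the run–time is finite or all distributions have finite support.

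## 1 Introduction

The expected run–time of a probabilistic loop is the least fixed point $T$ of its characteristic functional $F$ [5]. An upper bound can be checked in one step, since $F(I)\preceq I$ implies $T\preceq I$. The reverse inequality $I\preceq F(I)$ does not make $I$ a lower bound. Kaminski et al. therefore prove lower bounds with *$\omega$–invariants*: sequences with $I_0\preceq F(\mathbf 0)$ and $I_{n+1}\preceq F(I_n)$ for all $n$. Their rule is sound and complete [5, Theorems 5 and 6], but it imposes infinitely many inequalities on each state.

Nondeterminism makes a finite replacement harder to find. Consider

$$
\begin{aligned}
C_{\mathit{bet}}:\quad&\mathtt{while}\ (x>0)\ \{\ \mathtt{if}\ (b=1)\ \{x:=x-1\}\\
&\qquad\mathtt{else}\ \{\ \{x:\approx\tfrac12\langle0\rangle+\tfrac12\langle2x\rangle\}\ \Box\ \{b:=1\}\ \}\ \}.
\end{aligned}
$$

From $x>0$ and $b=0$, its worst–case expected run–time is $3x+7$. In the fixed point equation, only the left branch of $\Box$ attains this value. Yet always taking that branch gives run–time $7$, and no scheduler is optimal. The exact bound thus cannot be proved by fixing a scheduler and applying a rule for fully probabilistic programs.

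This paper has three results.

1. We give a rule for lower bounds with four inequalities per state, and prove it sound and complete for the whole language of [5] (Theorems 1 and 2). A single certificate yields the exact run–time on all inputs, whether finite or infinite.
2. Two of the four continuations mention a logical variable, which records a number attached to the initial state. One would prefer finitely many fixed continuations, as for upper bounds. We prove that no sound rule of that kind is complete (Theorem 3). The use of $\mathsf{wp}$ is unavoidable too (Theorem 4).
3. For loop–free bodies, which may be nondeterministic, fixed continuations suffice if the run–time is finite or all distributions have finite support (Theorem 6).

As in [5], completeness is semantic: invariants are arbitrary functions of the state.

*Related work.* Hark et al. [4] relate lower bounds to uniform integrability and give an inductive rule for fully probabilistic loops. It requires a finite, conditionally difference bounded invariant. Wang et al. [14] allow nondeterminism, assuming bounded updates and a concentration property. Feng et al. [3] approximate lower bounds arbitrarily well by strengthening the loop guard. The completeness results for lower bounds on probabilities in [1,7] likewise use, in general, one certificate per precision. Chatterjee et al. [2] give exact certificates for *finite* Markov decision processes. The closest work is that of Kura et al. [6], whose rule proves exact bounds for affine systems with finitely many inequalities. As they note, it is incomplete and cannot directly establish the bound $\infty$. Maximizing choice also lies outside their affine setting.

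We reuse several ideas. Recording an initial value in a logical variable is standard in variant rules [8,10] and occurs in the difference condition of [4]. Our finite approximations are strengthened loops in the sense of [3], and scaling a subinvariant is akin to the $\gamma$–scaling in [12]. Constructions along growing finite sets go back to Ornstein [11]. Subharmonic witnesses of infinite expected time are classical for Markov chains [13].

*Organization of the paper.* Section 2 recalls the calculus. Section 3 presents the rule and proves it sound and complete. Section 4 contains the impossibility results, and Section 5 treats loop–free bodies. Section 6 gives two case studies and Section 7 concludes. Two supporting proofs are deferred to the appendix.

## 2 Programs and Their Expected Run–Times

Let $\Sigma$ be the set of program states. We take it to be countable, as the operational model of [5] requires; Remark 1 covers other state spaces. *Run–times* are the functions $\Sigma\to[0,\infty]$, ordered pointwise by $\preceq$. A run–time is *finite* if it never takes the value $\infty$. We write $[\cdot]$ for indicator functions, identify numbers with constant run–times, and put $0\cdot\infty=0$.

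The language and the transformer $\mathsf{ert}$ of [5] are as follows. Here $\mu(v)$ is the state–dependent probability of $v$ under a discrete distribution expression, and $p_\xi$ is the state–dependent probability that the guard $\xi$ is true.

| $C$ | $\mathsf{ert}[C]\,(f)$ |
|---|---|
| $\mathtt{empty}$ | $f$ |
| $\mathtt{skip}$ | $1+f$ |
| $\mathtt{halt}$ | $0$ |
| $x:\approx\mu$ | $1+\sum_v\mu(v)\cdot f[x/v]$ |
| $C_1;C_2$ | $\mathsf{ert}[C_1]\,(\mathsf{ert}[C_2]\,(f))$ |
| $\{C_1\}\Box\{C_2\}$ | $\max\{\mathsf{ert}[C_1]\,(f),\mathsf{ert}[C_2]\,(f)\}$ |
| $\mathtt{if}\,(\xi)\,\{C_1\}\,\mathtt{else}\,\{C_2\}$ | $1+p_\xi\cdot\mathsf{ert}[C_1]\,(f)+(1-p_\xi)\cdot\mathsf{ert}[C_2]\,(f)$ |
| $\mathtt{while}\,(\xi)\,\{C'\}$ | $\mathsf{lfp}\,X.\ 1+(1-p_\xi)\cdot f+p_\xi\cdot\mathsf{ert}[C']\,(X)$ |

Deleting the leading summands $1$ defines the cost–free transformer $\mathsf{wp}$. In particular, $\mathsf{wp}$ also resolves $\Box$ by a maximum.

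Fix a loop $\mathtt{while}\,(\xi)\,\{C\}$ and a continuation $f$, and put

$$
F(X)=1+(1-p_\xi)\cdot f+p_\xi\cdot\mathsf{ert}[C]\,(X),\qquad G(X)=p_\xi\cdot\mathsf{wp}[C]\,(X),\qquad T=\mathsf{lfp}\,F .
$$

We call $X$ a *subinvariant* if $X\preceq F(X)$. Suprema of subinvariants are subinvariants. We use Kleene's fixed point theorem and *Park induction*: for monotone $\Phi$, the inequality $\Phi(U)\preceq U$ implies $\mathsf{lfp}\,\Phi\preceq U$.

**Lemma 1 (Basic properties).** *$F$ and $G$ are monotone and preserve suprema of increasing sequences. For all run–times $X,Y$, all $c\in[0,\infty]$ and all $\lambda\in(0,1)$:*

- *(a) $G(X+Y)\preceq G(X)+G(Y)$, $\ G(cX)=c\,G(X)$ and $G(1)\preceq1$;*
- *(b) $1+G(X)\preceq F(X)$ and $F(X+Y)\preceq F(X)+G(Y)$;*
- *(c) $\lambda F(X)+(1-\lambda)\preceq F(\lambda X)$.*

*Proof.* See Appendix A.1. ∎

Let $p(\sigma,\tau)=G([\tau])(\sigma)$. If $p(\sigma,\tau)>0$, we write $\sigma\to\tau$ and call $\tau$ a *successor* of $\sigma$. Lemma 1 gives

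$$
p(\sigma,\tau)\,X(\tau)\ \le\ G(X)(\sigma)\ \le\ \sum\nolimits_{\tau'}p(\sigma,\tau')\,X(\tau').\tag{1}
$$

By (1) and Lemma 1(a,b), the values $F(X)(\sigma)$ and $G(X)(\sigma)$ depend only on the values of $X$ at the successors of $\sigma$.

## 3 A Local Proof Rule for Lower Bounds

### 3.1 Proof Rule Based on Layered Invariants

**Definition 1 (Layered invariants).** Let $I,J,W$ be finite run–times with $J,W\preceq I$. Let $N\colon\Sigma\to\{1,2,\dots\}$ be such that $I$ is bounded on each set $\{N\le k\}$, and write

$$
J_k=[N<k]\cdot I+[N=k]\cdot J .
$$

The tuple $(I,J,W,N)$ is a *layered invariant* if the following hold at every state $\sigma$, with $k=N(\sigma)$:

- **(L1)** $I(\sigma)\le F(I)(\sigma)$;
- **(L2)** $J(\sigma)\le F(J_k)(\sigma)$;
- **(L3)** $I(\sigma)\le F(J_{k+1})(\sigma)+1/k$;
- **(L4)** $F(I)(\sigma)=\infty$, or $\max\{W(\sigma),\,2W(\sigma)-1\}\le G(W)(\sigma)$.

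The function $N$ divides the states into layers. The run–time $J_k$ equals $I$ below layer $k$ and vanishes above it. Condition (L3) says that cutting off one layer further out costs little. The conditions may resolve nondeterminism differently from one another, so no optimal scheduler is needed. Finally, $W$ marks states of infinite run–time; for finite bounds one takes $W=0$.

**Theorem 1 (Lower bounds from layered invariants).** *If $(I,J,W,N)$ is a layered invariant, then*

$$
I+\infty\cdot W\ \preceq\ \mathsf{ert}[\mathtt{while}\,(\xi)\,\{C\}]\,(f).
$$

The proof rests on two lemmas.

**Lemma 2 (Maximum principle).** *Let $\delta>0$, and let $X,U$ be run–times such that $X$ is finite and $X\preceq U+c$ for a finite constant $c$. Suppose that $X+\delta\le F(X)$ and $F(U)\le U$ hold at every state where $X>U$. Then $X\preceq U$.*

*Proof.* Let $c\ge0$ be least with $X\preceq U+c$. Wherever $X>U$, Lemma 1 gives $X+\delta\le F(X)\le F(U)+c\le U+c$. Hence $X\preceq U+\max\{0,c-\delta\}$, which forces $c=0$. ∎

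**Lemma 3 (Divergence).** *If $I$ is finite, $W\preceq I\preceq T$, and (L4) holds at every state, then $\infty\cdot W\preceq T$.*

*Proof.* We show $nW\preceq T$ by induction on $n\ge1$. The case $n=1$ is assumed. Suppose $nW\preceq T$. Where $F(I)=\infty$, we have $T=F(T)=\infty$. At every other state,

$$
T\ge F(nW)\ge1+n\,G(W)\ge1+(n-1)W+(2W-1)=(n+1)W.\qquad∎
$$

*Proof of Theorem 1.* Fix $\lambda\in(0,1)$, put $\delta=(1-\lambda)/2$, and choose an integer $M\ge1/\delta$. Let $d$ be a finite bound for $I$ on $\{N<M\}$.

For $k\ge M$ we apply Lemma 2 to the bounded run–time $X=\lambda J_k$ and to $U=T+d$, which satisfies $F(U)\preceq U$. A state with $X>U$ lies in a layer $n$ with $M\le n\le k$. If $n=k$, then $J_k\le F(J_k)$ there by (L2). If $n<k$, then $J_{n+1}\preceq J_k$ because $J\preceq I$, so (L3) gives $J_k=I\le F(J_k)+\delta$ there. In both cases, Lemma 1(c) yields

$$
F(\lambda J_k)\ge\lambda F(J_k)+2\delta\ge\lambda J_k+\delta .
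$$

Thus $\lambda J_k\preceq T+d$ for all $k\ge M$, and so $\lambda I\preceq T+d$.

This allows a second application of Lemma 2, to $X=\lambda I$ and $U=T$. Its premise $\lambda I+\delta\preceq F(\lambda I)$ follows from (L1) and Lemma 1(c). We get $\lambda I\preceq T$, and letting $\lambda\to1$ gives $I\preceq T$. Lemma 3 completes the proof. ∎

### 3.2 Completeness

**Theorem 2 (Completeness of layered invariants).** *Every loop has, for every continuation $f$, a layered invariant with*

$$
I+\infty\cdot W\ =\ \mathsf{ert}[\mathtt{while}\,(\xi)\,\{C\}]\,(f).
$$

We first construct $J$ and $N$ for a given $I$, and then choose $I$ and $W$.

A subinvariant is *basic* if it is finite and has finite support. A finite run–time is *grounded* if it is the supremum of countably many basic subinvariants. These can be taken to form an increasing sequence, because the maximum of two basic subinvariants is basic. For $A\subseteq\Sigma$, let

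$$
T_A=\mathsf{lfp}\,X.\ [A]\cdot F(X).
$$

This is the run–time of the loop when it is halted on leaving $A$. It is monotone in $A$, and $T_\Sigma=T$.

**Lemma 4 (Finite approximation).** *Let $E_1\subseteq E_2\subseteq\cdots$ be finite sets with union $A$. There is an increasing sequence of basic subinvariants $Y_n\preceq T_{E_n}$ with supremum $T_A$.*

*Proof.* Put $Y_0=0$ and $Y_n=[E_n]\cdot\min\{n,F(Y_{n-1})\}$. Induction gives $Y_{n-1}\preceq Y_n\preceq T_{E_n}$, and hence $Y_n\preceq F(Y_n)$. By continuity, $\sup_nY_n$ is a fixed point of $[A]\cdot F$. It lies below $T_A$, so it equals $T_A$. ∎

**Lemma 5 (Layering).** *For every grounded $I$ there are $J\preceq I$ and $N$ such that all sets $\{N\le k\}$ are finite and (L1)–(L3) hold.*

*Proof.* Let basic subinvariants $Y_n$ increase to $I$. This gives (L1). Enumerate $\Sigma$ as $\sigma_1,\sigma_2,\dots$, allowing repetitions, and put $B_0=\emptyset$. Given the finite set $B_{k-1}$, choose $n_k$ with $Y_{n_k}\ge I-1/k$ on $B_{k-1}$, and let

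$$
B_k=B_{k-1}\cup\operatorname{supp}Y_{n_k}\cup\{\sigma_k\}.
$$

On $B_k\setminus B_{k-1}$, put $N=k$ and $J=Y_{n_k}$. Then $Y_{n_k}\preceq J_k$, and therefore $Y_{n_k}\preceq F(J_k)$. This is (L2). On $B_k$ we have $I-\frac1{k+1}\le Y_{n_{k+1}}\le F(J_{k+1})$, which gives (L3). ∎

If $T$ is finite, Lemmas 4 and 5 prove Theorem 2 with $I=T$ and $W=0$. In general, enumerate $Z=\{T=\infty\}$ without repetitions as $z_1,z_2,\dots$. Put

$$
S_n=\{z_i\mid i\le n\},\qquad R_n=T_{\Sigma\setminus S_n},
$$

where $S_n=Z$ if $n\ge|Z|$. Then $T=R_0\succeq R_1\succeq\cdots$, and $R_n$ vanishes on $S_n$. Call $\sigma$ a *source* if $F(R_n)(\sigma)=\infty$ for all $n$. All sources lie in $Z$.

Let $H$ be the supremum of all $h\preceq1$ that satisfy $h\le G(h)$ at every non–source. Then $H$ has this property itself. So do the indicator of the sources and $\max\{H,G(H)\}$. Hence $H=1$ at sources and $G(H)\preceq H$. By (1), the set $\{H=0\}$ is closed under successors, as is $\Sigma\setminus Z$.

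The function $H$ will serve as $W$ where it is positive. The next lemma deals with the rest of $Z$.

**Lemma 6 (Escaping paths).** *Let $\sigma\in Z$ and $H(\sigma)=0$. There is an infinite path $\sigma=\tau_0\to\tau_1\to\cdots$ such that, for each $n$, we have $R_n(\tau_i)=\infty$ for all but finitely many $i$.*

*Proof.* The state $\sigma$ is not a source and $F(R_0)(\sigma)=\infty$. So there is a largest $n=\nu(\sigma)$ with $F(R_n)(\sigma)=\infty$. Then $R_n\ne R_{n+1}$, so $z=z_{n+1}$ exists. Define

$$
h=\mathsf{lfp}\,X.\ [z]+[\Sigma\setminus S_{n+1}]\cdot G(X),\qquad q=G(h)(z).
$$

We have $h\preceq1$ and $q\le1$. Call $c\in[0,\infty]$ *admissible* if $F(R_{n+1})(z)+cq\le c$. By Lemma 1,

$$
F(R_{n+1}+ch)\preceq F(R_{n+1})+c\,G(h).
$$

The right side equals $R_{n+1}+ch$ outside $S_{n+1}$. For admissible $c$, its value at $z$ is at most $c=(R_{n+1}+ch)(z)$. Park induction then gives $R_n\preceq R_{n+1}+ch$. Applying $F$ at $\sigma$ and using $F(R_{n+1})(\sigma)<\infty$, we obtain

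$$
c\cdot G(h)(\sigma)=\infty\quad\text{for every admissible }c.\tag{2}
$$

Since $\infty$ is admissible, $G(h)(\sigma)>0$. If $q=1$, then $h\preceq G(h)$, so $h\preceq H$ and $0<G(H)(\sigma)\le H(\sigma)$, a contradiction. Thus $q<1$. By (2), no finite $c$ is admissible, so $F(R_{n+1})(z)=\infty$.

By (1) and induction on the Kleene iterates of $h$, every state with $h>0$ has a path to $z$ that avoids $S_n$. As $G(h)(\sigma)>0$, there is a path $\sigma\to\tau_1\to\cdots\to\tau_r=z$ with $r\ge1$ and $\tau_1,\dots,\tau_r\notin S_n$. Outside $S_n$ we have $R_n=F(R_n)\ge G(R_n)$. This gives $R_n(z)=\infty$ and then, going backwards with (1), $R_n(\tau_i)=\infty$ for $1\le i\le r$.

Finally, $z\in Z$, $H(z)=0$ and $\nu(z)>n$. We repeat the argument from $z$ and concatenate the resulting paths. ∎

*Proof of Theorem 2.* For each $z_m$ with $H(z_m)=0$, take a path $\tau^m_0\to\tau^m_1\to\cdots$ from Lemma 6. Give it positive weights with

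$$
w^m_{i+1}=2w^m_i/p(\tau^m_i,\tau^m_{i+1}).
$$

Choose $w^m_0$ so small that $w^m_i\le1$ for the finitely many $i$ with $R_m(\tau^m_i)<\infty$.

Call $(m,i)$ *heavy* if $w^m_i>1$. The *depth* of a heavy pair is the largest $n$ with $R_n(\tau^m_i)=\infty$. It exists because $R_r(z_r)=0$ for all $r$, and it is at least $m$. For each $n$, only finitely many heavy pairs have depth below $n$: they have $m<n$, and each path contributes finitely many.

Using Lemma 4 and continuity, choose a countable family $\mathcal Y$ of basic subinvariants as follows:

- for each heavy pair $(m,i)$, of depth $n$, some $Y\preceq R_n$ with $Y(\tau^m_i)\ge w^m_i$;
- for each $n\ge1$, some $Y\preceq R_n$ with $F(Y)\ge n$ at all sources in $S_n$.

Each $z_r$ lies in the support of only finitely many members of $\mathcal Y$, since $R_n(z_r)=0$ for $n\ge r$. Put

$$
I=\max\{1,\ [\Sigma\setminus Z]\cdot T,\ \sup\mathcal Y\},\qquad W=\max\{H,\ \sup\nolimits_{m,i}w^m_i\cdot[\tau^m_i]\}.\tag{3}
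$$

Then $I$ is finite and $W\preceq I$. Moreover, $I$ is grounded. Indeed, each $[\sigma]$ is a basic subinvariant. The run–time $[\Sigma\setminus Z]\cdot T$ is grounded by Lemma 4, because restricting a subinvariant to a successor–closed set gives a subinvariant. Lemma 5 now supplies $J$ and $N$.

It remains to check (L4). At sources, $F(I)=\infty$ by the choice of $\mathcal Y$. At a non–source $\sigma$, we have $G(W)(\sigma)\ge H(\sigma)$, and (1) gives $G(W)(\sigma)\ge2w^m_i$ whenever $\tau^m_i=\sigma$. Hence $G(W)(\sigma)\ge W(\sigma)$, and $G(W)(\sigma)\ge2W(\sigma)$ if $W(\sigma)>1$. This proves (L4).

Since $I=T$ outside $Z$ and $W>0$ on $Z$, we have $T\preceq I+\infty\cdot W$. Theorem 1 gives equality. ∎

*Remark 1.* Theorem 1 does not use countability. For arbitrary $\Sigma$, only countably many states are reachable from a countable set of inputs, since distributions are discrete. Applying Theorem 2 to these states, with $I=J=W=0$ and $N=1$ elsewhere, gives the exact run–time on those inputs.

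## 4 Limits of Finitary Proof Rules

Layered invariants differ from upper invariants in two ways: some continuations depend on the initial state through $k$, and (L4) uses $\mathsf{wp}$. To show that both are necessary, we restrict only what a rule may learn about the body. Its side conditions are otherwise arbitrary.

**Definition 2 (Finitary rules).** Consider a rule that derives lower bounds for loops, and keep the guard and continuation fixed.

1. The rule is *uniformly finitary* if, whenever it derives a bound for a body $C$, there is a finite set $\mathcal X$ of run–times such that it derives the same bound for every $C'$ with $\mathsf{wp}[C']=\mathsf{wp}[C]$ and $\mathsf{ert}[C']\,(X)=\mathsf{ert}[C]\,(X)$ for all $X\in\mathcal X$.
2. The rule is *$\mathsf{ert}$–local* if, whenever it derives a bound for $C$, there are finite sets $\mathcal X_\sigma$ such that it derives the same bound for every body whose functional $F'$ satisfies $F'(X)(\sigma)=F(X)(\sigma)$ for all $\sigma$ and all $X\in\mathcal X_\sigma$.

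The first class contains every rule that accesses the body through finitely many, possibly nested, applications of $F$ and any number of applications of $\mathsf{wp}[C]$.

**Theorem 3 (Fixed continuations do not suffice).** *No sound uniformly finitary rule is complete. More precisely, there are*

- *(a) a loop whose expected run–time is infinite whenever its guard holds, but for which such rules derive only finite bounds;*
- *(b) a loop whose expected run–time is finite everywhere, but cannot be derived as a lower bound by any such rule.*

**Theorem 4 ($\mathsf{ert}$ alone does not suffice).** *No sound $\mathsf{ert}$–local rule is complete.*

The counterexamples use states $(y,j)\in\mathbb N^2$ and continuation $0$. Let $\mathit{geo}$ give probability $2^{-i}$ to each $i\ge1$, and let $\mathit{flip}(p)$ be true with probability $p$. Define

$$
\begin{aligned}
\mathit{Pay}(e):\quad&j:=e;\ \mathtt{while}\,(j>0)\,\{j:=j-1\};\ \mathtt{halt}\\
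\mathit{Offer}(\beta,D):\quad&j:\approx\mathit{geo};\ \mathtt{if}\,(\beta)\,\{\{j:=0\}\Box\{D\}\}\ \mathtt{else}\,\{D\}\\
\mathit{Climb}:\quad&j:=1;\ \mathtt{while}\,(j=1)\,\{\\
&\quad\mathtt{if}\,(\mathit{flip}(\tfrac12))\,\{y:=y+1;\ \{j:=0\}\Box\{\mathtt{empty}\}\}\ \mathtt{else}\,\{\mathtt{halt}\}\ \}.
\end{aligned}
$$

The program $\mathit{Pay}(e)$ has $\mathsf{ert}$ equal to $2e+2$ and $\mathsf{wp}$ equal to $0$. With $d_i=\mathsf{ert}[D]\,(X)(y,i)$, we have

$$
\mathsf{ert}[\mathit{Offer}(\beta,D)]\,(X)=2+\sum_{i\ge1}2^{-i}\max\{[\beta(y,i)]\cdot(1+X(y,0)),\ d_i\}.\tag{4}
$$

Unrolling $\mathit{Climb}$ gives

$$
\mathsf{ert}[\mathit{Climb}]\,(X)\ge2+\sup\nolimits_{r\ge1}2^{-r}X(y+r,0).\tag{5}
$$

If $a,b\ge0$ and $X(y',0)\le a2^{y'}+b$ for all $y'>y$, then also

$$
\mathsf{ert}[\mathit{Climb}]\,(X)\le a2^y+b/2+6.\tag{6}
$$

To see (6), note that the run–time of the inner loop at $j=1$ is the least solution of $u(y)=\frac52+\frac12\max\{2+X(y+1,0),u(y+1)\}$. Park induction bounds it by $a2^y+b/2+5$.

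*Proof of Theorem 3.* For each part we give bodies $C_K$, for $K\in\{1,2,\dots,\infty\}$, whose loops have run–times $T^K$. They will satisfy:

> $(\star)$ $\mathsf{wp}[C_K]$ is independent of $K$, and for every $X$ we have $\mathsf{ert}[C_K]\,(X)=\mathsf{ert}[C_\infty]\,(X)$ for all sufficiently large $K$.

By $(\star)$, any bound that a sound uniformly finitary rule derives for $T^\infty$ lies below $T^K$ for some finite $K$.

*(a)* Take the guard $y>0$ and

$$
C_K:\ \{y:=0;\mathit{Climb}\}\ \Box\ \{\mathit{Offer}(j\le y,\mathtt{halt})\}\ \Box\ \{\mathit{Offer}(j\le\min\{y,K\},\mathit{Pay}(2^yj))\}.
$$

Only the third branch depends on $K$, and it has $d_i=2+2^{y+1}i$. Under $\mathsf{wp}$ it is dominated by the second branch.

If $\sup_{y\ge1}2^{-y}X(y,0)=\infty$, then by (5) the first branch makes $\mathsf{ert}[C_K]\,(X)$ infinite everywhere, for all $K$. Otherwise let $K$ exceed this supremum. For $K<i\le y$ we then have $1+X(y,0)\le d_i$, so (4) takes the same value for $K$ and for $\infty$. This proves $(\star)$.

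For $y\ge1$ and $t=T^\infty(y,0)$, the third branch gives $t\ge(1-2^{-y})t+2y$. Hence $t\ge y2^{y+1}$. The first branch and (5) now show that $T^\infty=\infty$ wherever $y>0$.

For finite $K$, put $a=9\cdot2^K$ and $U=a2^y$. For $y\ge1$, by (4) and (6), the contributions of the three branches to $F(U)$, including the guard, are at most

$$
a+8,\qquad U-a+4,\qquad(1-2^{-K})U+5+4\cdot2^y .
$$

Each is at most $U$. For $y=0$ we have $F(U)=1\le U$. So $T^K\preceq U$ is finite.

*(b)* Let $\ell(j)=1/j$ for $j>1$ and $\ell(j)=0$ otherwise. Write $\widetilde D$ for $\mathtt{if}\,(\mathit{flip}(\ell(j)))\,\{\mathtt{halt}\}\,\mathtt{else}\,\{D\}$. Take the guard $\mathsf{true}$ and

$$
C_K:\ \{\mathit{Offer}(j>1,\widetilde{\mathit{Climb}})\}\ \Box\ \{\mathit{Offer}(j>1\wedge\min\{j,y\}\le K,\ \widetilde{\mathit{Pay}(2^y)})\}.
$$

The second branch has $d_i=1+(1-\ell(i))(2+2^{y+1})$. Under $\mathsf{wp}$ it is dominated by the first branch. If $\limsup_yX(y,0)/2^{y+1}\ge1$, then by (5) it is also dominated under $\mathsf{ert}$ with continuation $X$.

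Otherwise, for all large $K$, we have $X(y,0)\le(1-1/K)2^{y+1}$ whenever $y>K$. Then $1+X(y,0)\le d_i$ for $i,y>K$, so (4) takes the same value for $K$ and for $\infty$. This proves $(\star)$.

For $t=T^\infty(y,0)$, the second branch gives $t\ge t/2+2^y$, so $t\ge2^{y+1}$.

For the upper bounds, put $U=\alpha2^{y+1}+28$. If $K=\infty$, take $\alpha=1$. If $K$ is finite, take $\alpha=1-2^{-K-1}/(K+1)$ and consider only the states with $y>K$, which are closed under successors. In the first branch, (6) gives $d_i\le U-7$, so its contribution to $F(U)$ is at most

$$
3+\tfrac12(U-7)+\tfrac12(U+1)=U.
$$

In the second branch, the maximum in (4) is $2^{y+1}+3$ for $i=1$ and at most $2^{y+1}+29$ for $i>1$. For finite $K$ and $i=K+1$, the latter bound improves by $2^{y+1}/(K+1)$. This branch therefore contributes at most $\alpha2^{y+1}+19\le U$.

By Park induction, $T^\infty$ is finite. For each finite $K$, we also get $T^K(y,0)<2^{y+1}\le T^\infty(y,0)$ for large $y$. ∎

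*Proof of Theorem 4.* Use the single variable $j$ and the loops $\mathtt{while}\,(j=0)\,\{\mathit{Offer}(j\le K,\mathit{Pay}(j))\}$. Their functionals $F_K$ equal $1$ at $j\ne0$, and

$$
F_K(X)(0)=3+\sum_{i\ge1}2^{-i}\max\{[i\le K]\cdot(1+X(0)),\ 2i+2\}.
$$

For each $X$, including those with $X(0)=\infty$, we have $F_K(X)=F_\infty(X)$ for all large $K$. Only the finite set $\mathcal X_0$ matters, so a bound derived for $K=\infty$ is also derived for some finite $K$.

Now $F_\infty(X)(0)\ge4+X(0)$ gives $T^\infty(0)=\infty$. In contrast, $F_K(X)(0)\le9+(1-2^{-K})X(0)$ gives $T^K(0)\le9\cdot2^K$. ∎

*Example 1.* For $K=\infty$, the loop of Theorem 3(a) has the layered invariant $I=J=y2^{y+1}$, $W=[y>0]$, $N=y+1$. Its third branch gives (L2), and hence (L1) and (L3). Its first branch gives $F(I)=\infty$ for $y>0$, which is (L4). △

## 5 Loops with Loop–Free Bodies

The counterexamples above contain inner loops. For loop–free bodies we use the following rule, which improves a known bound with two fixed continuations. Its growth condition is a relative form of de la Vallée Poussin's criterion for uniform integrability.

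**Theorem 5 (Refinement of lower bounds).** *Let $L\preceq T$, and let $X,V$ be finite run–times such that*

1. *$X\le F(X)$ and $G(V)\le V$ at every state where $X>L$;*
2. *for each $\varepsilon>0$ there is a finite constant $c$ with $X\preceq L+\varepsilon V+c$.*

*Then $\max\{L,X\}\preceq T$.*

*Proof.* Apply Lemma 2 to $\lambda X$ and $U=T+\varepsilon V$, with $\delta=1-\lambda$. Where $\lambda X>U$ we have $X>L$, so the premises follow from Lemma 1. Thus $\lambda X\preceq T+\varepsilon V$. Let $\varepsilon\to0$ and $\lambda\to1$. ∎

**Theorem 6 (Completeness for loop–free bodies).** *Let $C$ be loop–free, and start from the trivial bound $1\preceq T$.*

- *(a) If $T$ is finite, five applications of Theorem 5 derive the exact run–time.*
- *(b) If all distributions in $C$ have finite support at every state, eight applications of Theorem 5 and one of Lemma 3 derive the exact run–time, finite or not.*

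*Proof.* See Appendix A.2. ∎

Theorem 3(b) shows that part (a) fails if $C$ may contain loops.

## 6 Case Studies

### 6.1 A Loop without an Optimal Scheduler

For $C_{\mathit{bet}}$, with $x\in\mathbb N$, $b\in\{0,1\}$ and $f=0$, we have $F(X)(0,b)=1$. For $x>0$,

$$
F(X)(x,1)=3+X(x-1,1),\qquad F(X)(x,0)=3+\max\{\tfrac12X(0,0)+\tfrac12X(2x,0),\ X(x,1)\}.
$$

The run–time $I=1+3x+6\cdot[x>0\wedge b=0]$ is a fixed point. This gives $T\preceq I$ and (L1).

Put $a_1=1$ and $a_{k+1}=6k\,a_k$. Let $N$ be the least $k$ with $x\le a_k$, and take $J=I-[b=0]\cdot6x/a_N$ and $W=0$. Conditions (L2) and (L3) are immediate if $x=0$ or $b=1$. Consider a state in layer $k$ with $x>0$ and $b=0$.

- If $2x\le a_k$, the left branch gives $F(J_k)\ge I-6x/a_k=J$.
- If $2x>a_k$, the right branch gives $F(J_k)\ge I-3\ge J$.
- In both cases, the left branch gives $F(J_{k+1})\ge I-6x/a_{k+1}\ge I-1/k$.

By Theorem 1, $T=I$.

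### 6.2 The Symmetric Random Walk

Consider $\mathtt{while}\,(x>0)\,\{x:\approx\frac12\langle x-1\rangle+\frac12\langle x+1\rangle\}$ with $f=0$. In [5], its infinite run–time is proved with an $\omega$–invariant built from sums of binomial coefficients. For $x>0$ we have $F(X)(x)=2+\frac12X(x-1)+\frac12X(x+1)$.

Put $a_0=0$ and $a_k=a_{k-1}+2\cdot4^{a_{k-1}}$. Take $I=W=[x>0]\cdot4^x$. For $x\le0$, let $N=1$ and $J=0$. For $a_{k-1}<x\le a_k$, let

$$
N=k,\qquad J=2(x-a_{k-1})(a_k+1-x).
$$

Then $J\le(x-a_{k-1})\,4^{a_{k-1}+1}\le I$, with equality at $x=a_{k-1}+1$.

The parabola defining $J$ satisfies the fixed point equation on $a_{k-1}<x\le a_k$ and vanishes at the two adjacent points. This gives (L2). For $x>0$ in layer $k$ we have $J_{k+1}(x+1)=I(x+1)=4I(x)$. This gives (L1), (L3) and $G(W)\succeq2W$. By Theorem 1, the expected run–time is infinite for all $x>0$.

## 7 Conclusion

Four inequalities per state suffice to prove any valid lower bound on the expected run–time of a loop, also under demonic nondeterminism and for infinite run–times. In general, such a rule needs both state–dependent continuations and information beyond finitely many values of $\mathsf{ert}$ per state.

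We have not determined whether the number four can be reduced. It also remains open whether fixed continuations suffice for nondeterministic loop–free bodies when distributions of infinite support and infinite run–times occur together.

## References

1. Abate, A., Giacobbe, M., Roy, D.: Quantitative supermartingale certificates. In: CAV (2025). arXiv:2504.05065
2. Chatterjee, K., Quatmann, T., Schäffeler, M., Weininger, M., Winkler, T., Zilken, D.: Fixed point certificates for reachability and expected rewards in MDPs. In: TACAS (2025). arXiv:2501.11467
3. Feng, S., Chen, M., Su, H., Kaminski, B.L., Katoen, J.-P., Zhan, N.: Lower bounds for possibly divergent probabilistic programs. Proc. ACM Program. Lang. 7(OOPSLA1) (2023). arXiv:2302.06082
4. Hark, M., Kaminski, B.L., Giesl, J., Katoen, J.-P.: Aiming low is harder: Induction for lower bounds in probabilistic program verification. Proc. ACM Program. Lang. 4(POPL) (2020). arXiv:1904.01117
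5. Kaminski, B.L., Katoen, J.-P., Matheja, C., Olmedo, F.: Weakest precondition reasoning for expected run–times of probabilistic programs. In: ESOP (2016). arXiv:1601.01001
6. Kura, S., Unno, H., Tsukada, T.: Supermartingales for unique fixed points: A unified approach to lower bound verification. Proc. ACM Program. Lang. 10(PLDI), Article 270 (2026). arXiv:2504.04132
7. Majumdar, R., Sathiyanarayana, V.R.: Sound and complete proof rules for probabilistic termination. Proc. ACM Program. Lang. 9(POPL), 1871–1902 (2025)
8. McIver, A., Morgan, C., Kaminski, B.L., Katoen, J.-P.: A new proof rule for almost-sure termination. Proc. ACM Program. Lang. 2(POPL), Article 33 (2018)
9. Mertens, J.-F., Samuel-Cahn, E., Zamir, S.: Necessary and sufficient conditions for recurrence and transience of Markov chains, in terms of inequalities. J. Appl. Probab. 15(4), 848–851 (1978)
10. Nielson, H.R.: A Hoare-like proof system for analysing the computation time of programs. Sci. Comput. Program. 9(2), 107–136 (1987)
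11. Ornstein, D.: On the existence of stationary optimal strategies. Proc. Amer. Math. Soc. 20, 563–569 (1969)
12. Takisaka, T., Oyabu, Y., Urabe, N., Hasuo, I.: Ranking and repulsing supermartingales for reachability in probabilistic programs. In: ATVA (2018). arXiv:1805.10749
13. Tweedie, R.L.: Criteria for classifying general Markov chains. Adv. Appl. Probab. 8, 737–771 (1976)
14. Wang, P., Fu, H., Goharshady, A.K., Chatterjee, K., Qin, X., Shi, W.: Cost analysis of nondeterministic probabilistic programs. In: PLDI (2019). arXiv:1902.04659

## A Omitted Proofs

### A.1 Proof of Lemma 1

Write $e=\mathsf{ert}[C]$ and $w=\mathsf{wp}[C]$. The transformer $e$ preserves suprema of increasing sequences [5, Lemma 1], and the same proof applies to $w$. In particular, both are monotone. We claim

$$
\begin{gathered}
w(X+Y)\preceq w(X)+w(Y),\qquad w(cX)=c\,w(X),\qquad w(1)\preceq1,\\
w(X)\preceq e(X),\qquad e(X+Y)\preceq e(X)+w(Y),\qquad\lambda e(X)\preceq e(\lambda X).
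\end{gathered}
$$

For atomic programs, $w$ is linear with $w(1)\preceq1$, and $e$ is $w$ plus a nonnegative constant. So the claims hold. They are preserved by sequential composition, using monotonicity. They are also preserved by pointwise maxima, by convex combinations, and by adding $1$ to $e$. For loops, they hold for the corresponding Kleene iterates by induction and pass to the supremum. Substituting into the definitions of $F$ and $G$ gives (a)–(c). ∎

### A.2 Proof of Theorem 6

We first record a convergence property. Call a decreasing sequence $X_0\succeq X_1\succeq\cdots$ *null* if it tends to $0$ wherever $X_0$ is finite. For loop–free $C$, the functional $G$ maps null sequences to null sequences. For assignments this is dominated convergence, and the other atomic programs are immediate. The property is preserved by composition, maxima and convex combinations.

**Part (a).** Let $T$ be finite, and let finite sets $E_n$ increase to $\Sigma$.

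*Step 1: a finite $V$ with $G(V)\preceq V$ and finite sublevel sets.* Following the construction for Markov chains in [9], put

$$
h_n=\mathsf{lfp}\,X.\ \max\{[\Sigma\setminus E_n],\,G(X)\}.
$$

Then $G(h_n)\preceq h_n\preceq1$, and $h_n$ decreases to some $h$. On $E_n$ we have $h_n=G(h_n)\le G(h)+G(h_n-h)$. Since $h_n-h$ is null, $h\preceq G(h)$. Lemma 3, with $I=1$ and $W=h$, gives $h=0$.

Choose $n_1<n_2<\cdots$ with $h_{n_i}\le2^{-i}$ on $E_i$, and let $V=\sum_ih_{n_i}$. Then $V$ is finite, $G(V)\preceq V$, and $V\ge i$ outside $E_{n_i}$.

*Step 2: finite windows.* We choose increasing finite sets $B_k\supseteq E_k$ for $k\ge1$, with $B_k=\emptyset$ for $k\le0$. Write

$$
m_k=1+\max_{B_k}T,\qquad w_k=k+\sum_{1\le i\le k-4}w_i\,m_{i+1},
$$

where $\max\emptyset=0$. Both $m_{k-1}$ and $w_{k+2}$ are determined before $B_k$ is chosen. By Lemma 4, Step 1 and the convergence property, a sufficiently large $E_n$ can serve as $B_k$ and satisfies:

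1. $T\le T_{B_k}+1$ on $B_{k-1}$;
2. $V\ge(k+1)\,m_{k-1}$ outside $B_k$;
3. $w_{k+2}\cdot G([\Sigma\setminus B_k]\cdot T)\le2^{-k}$ on $B_{k-1}$.

For $k\ge1$, put $A_k=B_{k+1}\setminus B_{k-2}$ and $Y_k=T_{A_k}$. The run–time $U=\min\{T,\,Y_k+m_{k-2}-1\}$ satisfies $F(U)\le U$ on $A_k$ by Lemma 1. It does so on $B_{k-2}$ too, since $U=T$ there. Park induction gives $T_{B_{k+1}}\preceq U$. By items 1 and 2, for $k\ge2$,

$$
T\le Y_k+m_{k-2}\le Y_k+V/k\qquad\text{on }B_k\setminus B_{k-1}.\tag{7}
$$

*Step 3: the five applications.* For each residue $r$ modulo $4$, the windows $A_k$ with $k\equiv r$ are disjoint. Put

$$
X^r=\sup_{k\equiv r}Y_k,\qquad V^r=\sum_{k\equiv r}w_kY_k .
$$

Both are finite, and $X^r$ is a subinvariant. Since $w_k\to\infty$, for each $\varepsilon>0$ only finitely many states satisfy $X^r>\varepsilon V^r$.

Consider a state in $A_k$ with $k\equiv r$. There $G(Y_k)\le F(Y_k)-1=Y_k-1$. Earlier windows contribute at most $w_k-k$ to $G(V^r)$, because $Y_i\preceq m_{i+1}$. A later window $j\ge k+4$ contributes at most $2^{-(j-2)}$ by item 3, because $A_k\subseteq B_{j-3}$. Hence

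$$
G(V^r)\le w_k(Y_k-1)+(w_k-k)+1\le V^r\qquad\text{on }A_k .
$$

Four applications of Theorem 5 therefore derive $L=\max\{1,\sup_kY_k\}$. By (7), for each $\varepsilon>0$ only finitely many states satisfy $T>L+\varepsilon V$. A fifth application, with $X=T$ and the function $V$ of Step 1, derives the exact run–time.

**Part (b).** Every state now has finitely many successors. Apply part (a) on the successor–closed set $\Sigma\setminus Z$, extending its auxiliary functions by $0$. This derives $L=\max\{1,[\Sigma\setminus Z]\cdot T\}$.

Take the family $\mathcal Y$ from the proof of Theorem 2. Choose finite sets $\emptyset=B_0\subseteq B_1\subseteq\cdots$ with union $Z$ such that $B_{k+1}$ contains

- all successors in $Z$ of states in $B_k$, and
- $Z\cap\operatorname{supp}Y$ for each of the finitely many $Y\in\mathcal Y$ whose support meets $B_k$.

Let $Y_k$ be the maximum of the members whose support meets $B_k$ but not $B_{k-1}$, or $0$ if there are none. Within $Z$, it vanishes outside $A_k=B_{k+1}\setminus B_{k-1}$. Choose increasing numbers $w_k\ge k\max_\sigma Y_k(\sigma)$. For each residue $r$ modulo $3$, put

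$$
X^r=\sup_{k\equiv r}Y_k,\qquad V^r=\sum_{k\equiv r}w_k\cdot[A_k].
$$

The run–time $X^r$ is a finite subinvariant. A state with $X^r>L$ lies in some $A_k$ with $k\equiv r$, and there $X^r\le V^r/k$. Its successors in $Z$ lie in $B_{k+2}$, which meets no later window of the same residue. Thus $G(V^r)\le w_k=V^r$ at that state.

Theorem 5 therefore applies for each of the three residues. Members of $\mathcal Y$ whose support misses $Z$ already lie below $L$. So we have derived the bound $I$ of (3), and Lemma 3 gives $I+\infty\cdot W$, which is the exact run–time. ∎
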